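\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathrm M}
\newcommand{\dd}{\mathrm d}
\newcommand{\Lpq}{L^{p,q}(w)}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[A short proof of the mixed estimate on Lorentz spaces]{Weighted Lorentz spaces: a short proof of the sharp mixed $A_p-A_\infty$ estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Accomazzo, Duoandikoetxea, Nieraeth, Ombrosi and P\'erez that turns a weak type inequality into a quantitative bound on weighted Lorentz spaces. The proof applies the triangle inequality to a geometric series, and it covers all $0<q\le\infty$ at once. We then give a self-contained derivation of their estimate
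\[
\|\M\|_{\Lpq}\lesssim_{q,n}[w]_{A_p}^{\frac1p}\big(p'[\sigma]_{A_\infty}\big)^{\frac1{\min(p,q)}},\qquad \sigma=w^{1-p'},
\]
for the Hardy--Littlewood maximal operator, of its two-weight form, and of its optimality.
\end{abstract}

\maketitle

\section{Introduction}

The model operator for this note is the Hardy--Littlewood maximal operator
\[
\M f(x)=\sup_{Q\ni x}\av{|f|}{Q},\qquad \av{f}{Q}:=\frac1{|Q|}\int_Q f(y)\,\dd y,
\]
where $Q$ ranges over the cubes of $\R^n$ with sides parallel to the axes. Given $1<p<\infty$ and weights $v,w$, put $\sigma=w^{1-p'}$ and
\[
[v,w]_{A_p}:=\sup_Q\av{v}{Q}\av{\sigma}{Q}^{p-1},\qquad [w]_{A_p}:=[w,w]_{A_p}.
\]
B.~Muckenhoupt \cite{M} proved that $\M$ is bounded on $L^p(w)$ exactly when $[w]_{A_p}<\infty$, and S.~Buckley \cite{B} found the best power of $[w]_{A_p}$ in the bound. T.~Hyt\"onen and C.~P\'erez \cite{HP} refined Buckley's result to
\begin{equation}\label{eq:HP}
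\|\M\|_{L^p(w)}\lesssim_{p,n}\big([w]_{A_p}[\sigma]_{A_\infty}\big)^{\frac1p},
\end{equation}
in terms of the constant of Fujii \cite{F} and Wilson \cite{W},
\[
[\sigma]_{A_\infty}:=\sup_Q\frac1{\sigma(Q)}\int_Q\M(\sigma\chi_Q)\,\dd x\ \ge 1 .
\]
A simpler proof of \eqref{eq:HP}, based on a sharp reverse H\"older inequality for $\sigma$, is given in \cite{HPR}.

The boundedness of $\M$ on the weighted Lorentz spaces $\Lpq$ was established by H.~Chung, R.~Hunt and D.~Kurtz \cite{CHK}. The analogue of \eqref{eq:HP} for these spaces is due to N.~Accomazzo, J.~Duoandikoetxea, Z.~Nieraeth, S.~Ombrosi and C.~P\'erez \cite{ADNOP}, who showed that the correct power of $[\sigma]_{A_\infty}$ is $1/\min(p,q)$. Their main theorem is a general interpolation result between $L^\infty$ and a weak type estimate at an exponent $p/r<p$. Qualitatively it is a case of the Marcinkiewicz theorem for Lorentz spaces, which is traditionally proved with rearrangements and Hardy's inequalities (see \cite{H} and \cite[Chapter 4]{BS}). Its point is the precise growth of the constant as $r\to1$.

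The proof in \cite{ADNOP} truncates $f$, bounds the distribution function of the image by a boundary term plus a Hardy-type integral, and then divides into two arguments. For $q\ge p$ it uses Minkowski's integral inequality. For $q\le p$ it uses a lemma on integrals of products of monotone functions, followed by Fubini's theorem.

Our purpose is to show that everything after the truncation can be replaced by one application of the triangle inequality. We bound the distribution function of the image by a series of dilates of the distribution function of $f$. The Lorentz quasinorm of each dilate is known exactly, and the $\min(p,q)$-th power of the quasinorm is subadditive as a function of the distribution function. It only remains to sum a geometric series.

The application to $\M$ in \cite{ADNOP} also relies on the sharp reverse H\"older inequality, which is quoted there. We include a short proof of it, so that our only external tools are the Lebesgue differentiation theorem, the finite Vitali covering lemma and the inclusions between Lorentz spaces.

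\section{Statement of the main results}

For a weight $w$ on a measure space $(\Omega,\mu)$ we write $w(E)=\int_Ew\,\dd\mu$. As in \cite{ADNOP}, for $0<p<\infty$ and $0<q\le\infty$ we use the quasinorm
\[
\|f\|_{\Lpq}:=p^{\frac1q}\,\big\|\,t\,w\{|f|>t\}^{\frac1p}\big\|_{L^q((0,\infty),\frac{\dd t}{t})},
\]
with $p^{1/\infty}=1$. Throughout the paper,
\[
m:=\min(p,q).
\]
An operator $T$ is \emph{positive and sublinear} if $|T(f+g)|\le|Tf|+|Tg|$, $|T(cf)|=|c||Tf|$ for scalars $c$, and $|Tf|\le Tg$ whenever $|f|\le g$.

The following is \cite[Theorem 2.1]{ADNOP}, with an explicit constant.

\begin{theorem}\label{thm:main}
Let $v,w$ be weights on a $\sigma$-finite measure space $(\Omega,\mu)$, and let $1<r<p<\infty$, $0<q\le\infty$ and $A>0$. Let $T$ be a positive sublinear operator on $L^{p/r}(w)+L^\infty$ such that
\begin{enumerate}[(i)]
\item\label{it:one} $|T1|\le A$;
\item\label{it:weak} $N:=\|T\|^{1/r}_{L^{p/r}(w)\to L^{p/r,\infty}(v)}<\infty$.
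\end{enumerate}
Then
\begin{equation}\label{eq:main}
\|T\|_{\Lpq\to L^{p,q}(v)}\le(1+A)\,(e\,r')^{\frac1m}\,N .
\end{equation}
\end{theorem}

In \cite{ADNOP} the factor $(er')^{1/m}$ is replaced by an absolute multiple of $(r')^{1/p}$ if $q\ge p$, and of $(4r'/q)^{1/q}$ if $q\le p$. Both bounds follow from \eqref{eq:main}, since $e^{1/p}\le e$ and $(eq/4)^{1/q}\le e^{1/4}$.

For the maximal operator we recover \cite[Corollaries 2.2 and 2.3]{ADNOP}.

\begin{corollary}\label{cor:M}
Let $1<p<\infty$ and $0<q\le\infty$.

1) If $[v,w]_{A_p}<\infty$ and $\sigma=w^{1-p'}\in A_\infty$, then
\[
\|\M\|_{\Lpq\to L^{p,q}(v)}\le 2\cdot3^{n+1}\,[v,w]_{A_p}^{\frac1p}\,\big(2^{n+6}\,p'\,[\sigma]_{A_\infty}\big)^{\frac1m}.
\]

2) Even for $v=w$, none of the exponents of $[w]_{A_p}$, $[\sigma]_{A_\infty}$ and $p'$ can be lowered while the other two are kept.
\end{corollary}

The bounds for the strong maximal operator and for the dual problem in \cite[Corollaries 2.4 and 2.5]{ADNOP} are further applications of Theorem~\ref{thm:main}, and we do not repeat them.

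Let us say where the ingredients come from. The truncation at height $t$ is Marcinkiewicz's, and it is also the first step in \cite{ADNOP}. Splitting into geometric levels is standard; in \cite{ADNOP} it occurs inside the proof of Lemma~3.1. The subadditivity that we use is the classical upper $\min(p,q)$-estimate of $L^{p,q}$ (see \cite{KM} or \cite[Proposition 2.4]{CM}), written for distribution functions. The simplification comes from splitting first, so that this estimate can be applied directly. The passage from reverse H\"older to weak type follows \cite{M,HPR,ADNOP}, and the weights of Section~\ref{sec:opt} are taken from \cite{B,ADNOP}.

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\Lpq$, $b=e^{1/m}$ and $t>0$, and put $f_t=|f|\chi_{\{|f|>t\}}$. Since $|f|\le f_t+t$, property \ref{it:one} gives $|Tf|\le Tf_t+At$. Using \ref{it:weak} and then splitting into the sets $\{b^jt<|f|\le b^{j+1}t\}$, we get
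\begin{equation}\label{eq:series}
v\{|Tf|>(1+A)t\}\le N^p\int_\Omega\Big(\frac{f_t}{t}\Big)^{\frac pr}w\,\dd\mu
\le N^p\sum_{j=0}^\infty b^{(j+1)\frac pr}\,w\{|f|>b^jt\}.
\end{equation}
(The series converges because $f\in L^{p,\infty}(w)$, so $f_t$ does lie in $L^{p/r}(w)$.)

For measurable $\lambda:(0,\infty)\to[0,\infty]$ let
\[
\Phi(\lambda):=p^{\frac mq}\,\big\|t^p\lambda(t)\big\|_{L^{q/p}(\frac{\dd t}{t})}^{\min(1,q/p)},
\qquad\text{so that}\qquad
\Phi\big(w\{|f|>\cdot\}\big)=\|f\|^m_{\Lpq}.
\]
The functional $\Phi$ is monotone and countably subadditive: this is the triangle inequality for $\|\cdot\|_{L^\theta}^{\min(1,\theta)}$, valid for every $0<\theta\le\infty$. As $\dd t/t$ is dilation invariant, $\Phi\big(a\lambda(c\,\cdot)\big)=a^{m/p}c^{-m}\Phi(\lambda)$ for $a,c>0$. Applying $\Phi$ to \eqref{eq:series} therefore gives
\[
\frac{\|Tf\|^m_{L^{p,q}(v)}}{(1+A)^m}
\le N^m\sum_{j=0}^\infty e^{\frac{j+1}{r}-j}\,\|f\|^m_{\Lpq}
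=\frac{e\,N^m}{e^{1/r'}-1}\,\|f\|^m_{\Lpq}
\le e\,r'N^m\|f\|^m_{\Lpq}.\qedhere
\]
\end{proof}

\begin{remark}
The argument explains the exponent $1/m$. The last series has about $r'$ terms of comparable size, and it is the $m$-th powers of the quasinorms that add up.
\end{remark}

For Corollary~\ref{cor:M} we need the reverse H\"older inequality of \cite{HP}. The two estimates in \eqref{eq:CZ} below are those used in \cite{HPR}. There they feed an absorption argument for the maximal function of $\sigma$ and then a second computation for $\sigma$ itself. Here we chain them to get geometric decay of the level sets, in the manner of John and Nirenberg \cite{JN}. The numerical constants are slightly worse than in \cite{HPR}.

\begin{lemma}\label{lem:RH}
Let $K=[\sigma]_{A_\infty}<\infty$ and $\varepsilon=1/(2^{n+3}K)$. Then $\av{\sigma^{1+\varepsilon}}{Q}\le3\av{\sigma}{Q}^{1+\varepsilon}$ for every cube $Q$.
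\end{lemma}

\begin{proof}
Normalize $\av{\sigma}{Q}=1$, and let $\M_Q$ be the maximal operator over the dyadic subcubes of $Q$. For $t\ge1$ the set $E_t=\{x\in Q:\M_Q\sigma(x)>t\}$ is the disjoint union of the maximal dyadic cubes $P\subsetneq Q$ with $\av{\sigma}{P}>t$. By maximality, $\sigma(P)\le2^nt|P|$, and $\M_Q\sigma\le\M(\sigma\chi_P)$ on $P$. Summing over $P$,
\begin{equation}\label{eq:CZ}
\sigma(E_t)\le2^nt\,|E_t|,\qquad\int_{E_t}\M_Q\sigma\,\dd x\le K\sigma(E_t).
\end{equation}
Let $L=2^{1/\varepsilon}$. The sets $E_t$ decrease, so
\[
\sigma(E_{Lt})\log L\le\int_t^{Lt}\sigma(E_u)\,\frac{\dd u}{u}
\le2^n\int_t^\infty|E_u|\,\dd u
\le2^n\int_{E_t}\M_Q\sigma\,\dd x\le2^nK\sigma(E_t).
\]
Since $\log L\ge2^{n+2}K$, it follows that $\sigma(E_{L^j})\le4^{-j}\sigma(Q)$ for $j\ge0$. Almost everywhere on $Q$ we have
\[
\sigma^\varepsilon\le(\M_Q\sigma)^\varepsilon\le1+\sum_{j\ge0}2^j\chi_{E_{L^j}} .
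\]
Integrating against $\sigma$ gives $\int_Q\sigma^{1+\varepsilon}\le3\sigma(Q)=3|Q|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:M}, Part 1)]
With $\varepsilon$ as in Lemma~\ref{lem:RH}, set $s=1+\frac{p-1}{1+\varepsilon}$ and $r=p/s$. Then
\[
w^{1-s'}=\sigma^{1+\varepsilon},\qquad r'=p'\Big(1+\frac1\varepsilon\Big)\le2^{n+4}p'[\sigma]_{A_\infty}.
\]
By H\"older's inequality and the lemma, for every cube $Q$ and every $g\ge0$,
\begin{equation}\label{eq:cube}
v(Q)\av{g}{Q}^s\le\av{v}{Q}\av{\sigma^{1+\varepsilon}}{Q}^{s-1}\int_Qg^sw\,\dd x
\le3^{s}[v,w]_{A_p}\int_Qg^sw\,\dd x .
\end{equation}
Let $F$ be a compact subset of the open set $\{\M f>t\}$. Vitali's lemma provides finitely many disjoint cubes $Q_i$ with $\av{|f|}{Q_i}>t$ and $F\subset\bigcup_i3Q_i$. Apply \eqref{eq:cube} to the cube $3Q_i$ and to $g=|f|\chi_{Q_i}$, and sum over $i$:
\[
t^s\,v(F)\le3^{(n+1)s}[v,w]_{A_p}\int_{\R^n}|f|^sw\,\dd x .
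\]
Taking the supremum over $F$, we see that $T=\M$ satisfies the hypotheses of Theorem~\ref{thm:main} with $A=1$ and $N\le3^{n+1}[v,w]_{A_p}^{1/p}$. The claimed bound is then a consequence of \eqref{eq:main}.
\end{proof}

\section{Optimality}\label{sec:opt}

The dual weights in the examples of \cite{B,ADNOP} belong to $A_1$. This observation bounds both weight constants at the same time, in any dimension.

\begin{proof}[Proof of Corollary~\ref{cor:M}, Part 2)]
Write $|x|=\max_i|x_i|$, and let $y=y(x)=(2|x|)^n$ be the volume of the cube $Q_x=[-|x|,|x|]^n$. The map $x\mapsto y$ carries Lebesgue measure on $\R^n$ to Lebesgue measure on $(0,\infty)$. If $g=G(y)$ with $G\ge0$ nonincreasing, then
\begin{equation}\label{eq:radial}
\av{g}{Q_x}\le\M g(x)\le6^n\av{g}{Q_x},\qquad\av{g}{Q_x}=\frac1y\int_0^yG(u)\,\dd u .
\end{equation}
To check the upper bound, let $Q\ni x$ have side $\ell$. If $\ell\le|x|/2$, then $g\le\av{g}{Q_{x/2}}\le2^n\av{g}{Q_x}$ on $Q$. Otherwise $Q$ and $Q_x$ lie in $R=[-3\ell,3\ell]^n$, and $\av{g}{Q}\le6^n\av{g}{R}\le6^n\av{g}{Q_x}$.

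For $0<\delta\le1$ let $w=\sigma^{1-p}$, where
\[
\sigma=\begin{cases}
y^{\delta-1}&\text{if }q\ge p,\\
\delta^{-1}\chi_{\{y<1\}}+y^{\delta-1}\chi_{\{y\ge1\}}&\text{if }q<p.
\end{cases}
\]
In both cases \eqref{eq:radial} gives $\M\sigma\le6^n\delta^{-1}\sigma$, and hence
\begin{equation}\label{eq:constants}
[\sigma]_{A_\infty}\le6^n\delta^{-1},\qquad[w]_{A_p}\le(6^n\delta^{-1})^{p-1}.
\end{equation}
We claim that
\begin{equation}\label{eq:lower}
\|\M\|_{\Lpq}\ge\tfrac12\,\delta^{-\frac1{p'}-\frac1m}.
\end{equation}

\textit{The case $q\ge p$.} The function $f=\sigma\chi_{\{y<1\}}$ lies in $L^p(w)\subset\Lpq$, and $\M f\ge\delta^{-1}f$ by \eqref{eq:radial}. This proves \eqref{eq:lower}.

\textit{The case $q<p$.} For $f=\chi_{\{y<1\}}$ we have $\|f\|^q_{\Lpq}=\frac pq\,\delta^{q/p'}$, and $\M f\ge1/y$ where $y\ge1$. So for $0<t<\frac12$,
\[
w\{\M f>t\}\ge\int_{1/(2t)}^{1/t}u^{(1-\delta)(p-1)}\,\dd u\ge(2t)^{\delta(p-1)-p},
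\]
and therefore
\[
\|\M f\|^q_{\Lpq}\ge\frac p{2^q}\int_0^{1/2}(2t)^{\frac{q\delta}{p'}}\,\frac{\dd t}{t}=\frac pq\cdot\frac{p'}{2^q\delta}.
\]
This proves \eqref{eq:lower}, with an additional factor $(p')^{1/q}\ge1$.

Suppose now that $\|\M\|_{\Lpq}\le C[w]_{A_p}^\alpha[\sigma]_{A_\infty}^\beta$ for all $w\in A_p$, with $\alpha,\beta\ge0$. Letting $\delta\to0$ in \eqref{eq:constants} and \eqref{eq:lower}, we find
\[
(p-1)\alpha+\beta\ge\frac1{p'}+\frac1m .
\]
Equality holds for $(\alpha,\beta)=(1/p,1/m)$, so neither exponent can be lowered.

For the exponent of $p'$ take $\delta=1$, that is, $w=1$. If $q<p$, we have just seen that $\|\M\|_{L^{p,q}}\ge\frac12(p')^{1/q}$. If $q\ge p$, the functions $f=y^{-a}\chi_{\{y<1\}}$ with $0<a<1/p$ lie in $L^{p,q}$ and satisfy $\M f\ge f/(1-a)$, so $\|\M\|_{L^{p,q}}\ge p'$. In both cases $\|\M\|_{L^{p,q}}\ge\frac12(p')^{1/m}$, and letting $p\to1$ completes the proof.
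\end{proof}

\end{document}
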